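\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Exact Suppression of Multiqubit Crosstalk in Tunable Coupling Superconducting Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static crosstalk in superconducting processors is usually nulled one pair of qubits at a time, which leaves interactions among three or more qubits. We show that a two-photon resonance in the couplers removes all of these terms together. For $N$ transmons on any graph, with a bus cavity and two tunable transmons on each link, we find the $2^N$ computational eigenstates of the Kerr model in closed form and prove that their energies are additive. The \textit{ZZ}, \textit{ZZZ} and all higher couplings are therefore exactly zero, for any coupling strengths, qubit detunings and anharmonicities. Neighboring qubits still share the coupler junctions, so a parametric iSWAP interaction is available at first order in the modulation. On a chain, two couplers per link are enough.
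\end{abstract}

\maketitle

Processors based on circuit quantum electrodynamics~\cite{blais} connect transmon qubits~\cite{koch} through couplers whose frequencies can be controlled~\cite{mckay,yan}. The Josephson junctions that make gates possible also make the frequency of each qubit depend on the states of the others. In a large device this static crosstalk includes distant pairs and groups of three or more qubits~\cite{berke,xu}, and the number of such terms grows much faster than the number of controls.

Let $E_S$ be the energy of the dressed state in which the qubits in a set $S$ are excited, with $\hbar=1$ and $E_\emptyset=0$. The crosstalk among a set $T$ of qubits is
\begin{equation}\label{eq:zeta}
\zeta_T=\sum_{S\subseteq T}(-1)^{|T|-|S|}E_S,\qquad |T|\ge2 .
\end{equation}
For $|T|=2$ this is the \textit{ZZ} rate $\zeta$, and $N$ qubits have $2^N-N-1$ such coefficients. Mundada \textit{et al.}~\cite{mundada} nulled $\zeta$ for two qubits by interference between a bus cavity and a tunable coupler, while retaining a parametric gate. Their operating point follows from fourth-order perturbation theory and has a qubit detuning smaller than the anharmonicity (the straddling regime). Later schemes use multiple coupling paths~\cite{kandala,sung,fors}, opposite anharmonicities~\cite{zhao,ku,heunisch}, double-transmon couplers~\cite{goto,campbell,li}, and other multimode or inductive couplers~\cite{jiang,jin,kim}. Several of them work outside the straddling regime, but their nulls are set pair by pair. Simulations of longer chains find that spectator qubits shift the idle points~\cite{heunisch}, and that \textit{ZZ} and \textit{ZZZ} terms of about 1~kHz remain with double-transmon couplers~\cite{kubo}.

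In this work, we make every $\zeta_T$ vanish exactly, for any $N$ and any connectivity, with a fixed number of elements per link. The qubits are not disconnected to achieve this. Their modes overlap on the nonlinear couplers, and that overlap drives the two-qubit gate. We also show that the resonance we use is necessary for a null that is insensitive to the anharmonicities, and that no pattern of qubit hybridization rules out exact cancellation. All results are analytic, and the proofs are in the supplementary materials.

We use the model of Ref.~\cite{mundada} with any number of elements,
\begin{equation}\label{eq:H}
H=H_0-\sum_i\frac{\alpha_i}{2}a_i^\dagger a_i^\dagger a_ia_i,\qquad
H_0=\sum_{ij}h_{ij}a_i^\dagger a_j ,
\end{equation}
where the real symmetric matrix $h$ contains the frequencies and couplings, and $\alpha_i=0$ for a cavity. We call a state \textit{dark} if $a_i^2$ annihilates it for every nonlinear element $i$. A dark eigenstate of $H_0$ is an eigenstate of $H$ with the same energy, whatever the $\alpha_i$ are. We will make all computational states dark.

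The qubits $a_k$ sit on the vertices of a finite simple graph. Each link $e=(k,l)$ has a linear bus cavity $r_e$ of frequency $\nu_e$ and two tunable transmons $c_e,c_e'$. The transmons have a common frequency $\Omega_e$ and are coupled to each other at rate $t_e$, as in the tunable coupling qubit~\cite{gambetta}. Their normal modes $s_e=(c_e+c_e')/\sqrt2$ and $d_e=(c_e-c_e')/\sqrt2$ have frequencies $\Omega_e\pm t_e$. The qubits couple to the link through
\begin{equation}\label{eq:coupling}
g_{ke}\,a_k^\dagger(s_e+r_e)+g_{le}\,a_l^\dagger(s_e-r_e)+\mathrm{H.c.}
\end{equation}
The relative sign is that of the two ends of a half-wave resonator. Our criterion for zero crosstalk is
\begin{equation}\label{eq:criterion}
\Omega_e+t_e=\nu_e,\qquad \Omega_e-t_e=\frac{\widetilde\omega_k+\widetilde\omega_l}{2},
\end{equation}
where $\widetilde\omega_k$ is the dressed frequency of qubit $k$. The first condition confines the normal mode $b_k$ of qubit $k$ to that qubit and its adjacent links. The second makes two photons in $d_e$ resonant with one photon in each qubit. Neither involves an anharmonicity or limits the qubit detuning.

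Let $\kappa_e$ be the product of the amplitudes of $b_k$ and $b_l$ on $s_e$. In the dispersive regime, $\kappa_e\approx g_{ke}g_{le}/[(\widetilde\omega_k-\nu_e)(\widetilde\omega_l-\nu_e)]$. The state $b_k^\dagger b_l^\dagger|0\rangle$ has some amplitude for two photons on the same coupler transmon, which would normally produce a cross-Kerr shift. In the state $(b_k^\dagger b_l^\dagger-\kappa_ed_e^{\dagger2})|0\rangle$ this amplitude cancels on both transmons. Our main result is that the cancellation extends to every set $S$ of qubits. Define
\begin{equation}\label{eq:Psi}
|\Psi_S\rangle=\sum_{M}\ \prod_{e\in M}\bigl(-\kappa_ed_e^{\dagger2}\bigr)\prod_{k\in S\setminus V(M)}b_k^\dagger\,|0\rangle .
\end{equation}
The sum runs over matchings $M$ in $S$, that is, sets of disjoint links with both ends in $S$, including the empty set. $V(M)$ is the set of qubits covered by $M$. Under Eqn.~\eqref{eq:criterion}, the $2^N$ states $|\Psi_S\rangle$ are orthogonal and dark, they tend to the bare computational states as the qubit couplings go to zero, and
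\begin{equation}\label{eq:main}
H|\Psi_S\rangle=\Bigl(\sum_{k\in S}\widetilde\omega_k\Bigr)|\Psi_S\rangle .
\end{equation}
Hence $\zeta_T=0$ for every $T$, with no expansion in the couplings and no truncation of the transmon levels. The qubit modes have exactly zero amplitude on other qubits, and all anharmonicities may have the ordinary transmon sign. For a single-mode coupler outside the straddling regime, perturbation theory requires the opposite sign to combine localization with zero $\zeta$~\cite{heunisch}.

A resonance of this kind cannot be avoided. Suppose that all $\alpha_i\ge0$, and that $\zeta=0$ for qubits $k,l$ and is stationary under a common rescaling of the $\alpha_i$. Then one of two things holds. Either another pair of normal modes has total frequency $\widetilde\omega_k+\widetilde\omega_l$, or the two qubit modes share no nonlinear element. In the second case, modulating the frequency of such an element gives no first-order exchange.

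The same mechanism works in other circuits. On a chain or ring the bus cavities can be omitted, so all $\zeta_T$ vanish with two couplers per link. For two qubits this gives an exact null of the very Hamiltonian of Ref.~\cite{mundada}. In the notation of that paper, it lies at
\begin{equation}\label{eq:two}
\omega_+=\omega_-=\frac{\omega_1+\omega_2}{2},\quad g_{1+}=g_{1-}=g_{2+}=-g_{2-},
\end{equation}
for any detuning and any four anharmonicities. Localization is not required either. Prescribe the qubit frequencies and the amplitude of every qubit mode on every nonlinear element, with the matrix of amplitudes having norm less than one. Then there is a circuit, with only linear resonators added, that has these frequencies and amplitudes and has all $\zeta_T=0$. This covers qubits that are hybridized with each other, and any number of qubits sharing one junction.

We return to the circuit of Eqn.~\eqref{eq:coupling} and consider parameter errors. Here and for the gate below, the two transmons of a link have equal anharmonicity, the buses lie above the qubits, and the parameters are otherwise generic. Let $h$ be perturbed in any way, including by stray couplings, and let $\delta_e$ be the first-order change in the mismatch between $\widetilde\omega_k+\widetilde\omega_l$ and twice the frequency of $d_e$. To first order,
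\begin{equation}\label{eq:errors}
E_S=\sum_{k\in S}\widetilde\omega_k-\sum_e P_S(e)\,\delta_e,\qquad 0\le P_S(e)\le2\kappa_e^2 ,
\end{equation}
where $\widetilde\omega_k$ are the shifted qubit frequencies and $P_S(e)$ is the probability that link $e$ is in the matching. All first-order crosstalk is thus controlled by one number per link, and retuning the $\Omega_e$ always removes it. For the square lattice of Table~\ref{tab:params}, with a qubit detuning of 500~MHz, a mismatch of 1~MHz gives $|\zeta|/2\pi=0.19$~kHz at this order.

We now turn to entangling gates, which use parametric modulation as in Refs.~\cite{mckay,mundada}. Modulate $\Omega_e$ with amplitude $\epsilon$ at the frequency $|\widetilde\omega_k-\widetilde\omega_l|$. For times of order $1/\epsilon$, and up to an error of order $\epsilon$, the computational states evolve in the interaction picture under
\begin{equation}\label{eq:Hint}
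H_{\rm int}=\frac{\epsilon\kappa_e}{2}\sum_{R}m_R\,|R\cup k\rangle\langle R\cup l|+\mathrm{H.c.}
\end{equation}
Here $|S\rangle$ is the normalized $|\Psi_S\rangle$, and $R$ runs over the sets of excited spectator qubits. The spectators affect the rate only through $m_R$, which satisfies
\begin{equation}\label{eq:Lambda}
\frac{1}{1+\Lambda}\le m_R\le1,\qquad \Lambda=\max_k\sum_{e\ni k}2\kappa_e^2 .
\end{equation}
This bound does not grow with $N$. A pulse of length $\pi/(2\epsilon\kappa_e)$ gives a $\sqrt{\mathrm{iSWAP}}$ gate to this accuracy. In Table~\ref{tab:params}, $\Lambda=7.6\times10^{-4}$ and $\kappa_e=0.0097$. The corresponding rate coefficient at the two nulls of device B in Ref.~\cite{mundada} is 0.008 and 0.018, so the gate rate per unit modulation is comparable.

In conclusion, one two-photon resonance per link cancels static crosstalk of every order in a transmon processor of any size, while the qubits remain coupled through shared junctions. For the circuit of Eqn.~\eqref{eq:coupling}, the cancellation also holds when the counter-rotating linear couplings and the whole number-conserving part of the Josephson cosine are kept. It does not cover nonlinear terms that change the photon number, second-order fabrication errors, or decoherence, and the gate itself is not exact. The simulations of Refs.~\cite{heunisch,kubo} use full circuit models, and a quantitative comparison with them would require such a model of our coupler.

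We note that several ingredients come from other settings. Eigenstates that avoid a contact interaction are known for lattice bosons~\cite{suto} and underlie embedded many-body scars~\cite{shiraishi}. Cancelling a two-photon amplitude by interference is the basis of unconventional photon blockade~\cite{liew,bamba}. Exchange cancellation that is insensitive to the qubit frequencies appears in Ref.~\cite{campbell}. Our chain states are deformations of the valence-bond states~\cite{aklt} found in Rydberg chains~\cite{lin,omiya}, and our construction for hybridized qubits adapts the imitation of fermions by antisymmetrized photons~\cite{matthews}.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplementary materials for ``Exact Suppression of Multiqubit Crosstalk\\ in Tunable Coupling Superconducting Circuits''}
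\end{center}

\section{Device parameters}

We take the dressed frequencies $\widetilde\omega_k$, the bus frequencies $\nu_e$ and the couplings $g_{ke}$ as design parameters, with $\nu_e\neq\widetilde\omega_k$ for $k\in e$. Equation~\eqref{eq:criterion} then fixes $\Omega_e$ and $t_e$. The bare qubit frequencies $\omega_k$ and the other derived quantities are
\begin{equation}\label{eq:params}
\beta_{ke}=\frac{g_{ke}}{\widetilde\omega_k-\nu_e},\qquad
\omega_k=\widetilde\omega_k-2\sum_{e\ni k}g_{ke}\beta_{ke},\qquad
\mathcal N_k=\Bigl(1+2\sum_{e\ni k}\beta_{ke}^2\Bigr)^{-1/2},\qquad
\kappa_e=\mathcal N_k\mathcal N_l\beta_{ke}\beta_{le}.
\end{equation}
Table~\ref{tab:params} evaluates these formulas for a checkerboard of two qubit frequencies. The values are nominal, since the results on gates and errors assume a generic spread of frequencies.

\begin{table}[htbp]
\caption{Example parameters for a square lattice. No anharmonicity needs to be specified.}\label{tab:params}
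\begin{tabular}{ccc}
\hline\hline
Parameter & Symbol & Value\\
\hline
Dressed qubit frequencies & $\widetilde\omega_k/2\pi$ & 5.000, 5.500 GHz\\
Bare qubit frequencies & $\omega_k/2\pi$ & 5.064, 5.607 GHz\\
Bus cavity frequency & $\nu_e/2\pi$ & 6.250 GHz\\
Coupler transmon frequency & $\Omega_e/2\pi$ & 5.750 GHz\\
Coupling within the transmon pair & $t_e/2\pi$ & 500 MHz\\
Qubit coupling to $r_e$ and to $s_e$ & $g_{ke}/2\pi$ & 100 MHz\\
Mode overlap & $\kappa_e$ & $9.7\times10^{-3}$\\
Weight of a matched link & $2\kappa_e^2$ & $1.9\times10^{-4}$\\
\hline\hline
\end{tabular}
\end{table}

In Ref.~\cite{mundada} the role of $\kappa_e$ is played by $|\partial J/\partial\omega_-|=\frac12g_{1-}g_{2-}(\Delta_{1-}^{-2}+\Delta_{2-}^{-2})$, where $J$ is the exchange rate and $\Delta_{i-}$ are the qubit--coupler detunings. The values in the main text use the published couplings of 85~MHz and detunings of $(0.84,1.12)$~GHz and $(0.53,0.81)$~GHz.

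\section{$\zeta$ calculation}

We first find the relevant normal modes of $H_0$. Let $\sigma_{ke}=\pm1$ be the sign of $r_e$ in the coupling of qubit $k$ in Eqn.~\eqref{eq:coupling}, so that $\sigma_{ke}\sigma_{le}=-1$ for $e=(k,l)$. Define
\begin{equation}
b_k^\dagger=\mathcal N_k\Bigl[a_k^\dagger+\sum_{e\ni k}\beta_{ke}\bigl(s_e^\dagger+\sigma_{ke}r_e^\dagger\bigr)\Bigr].
\end{equation}
Both $s_e$ and $r_e$ have frequency $\nu_e$. In $[H_0,b_k^\dagger]/\mathcal N_k$, the coefficients are as follows:
\begin{itemize}
\item for $a_k^\dagger$, it is $\omega_k+2\sum_{e\ni k}g_{ke}\beta_{ke}=\widetilde\omega_k$;
\item for $s_e^\dagger+\sigma_{ke}r_e^\dagger$, it is $g_{ke}+\nu_e\beta_{ke}=\widetilde\omega_k\beta_{ke}$;
\item for a neighbor $a_l^\dagger$, it is $g_{le}\beta_{ke}(1+\sigma_{ke}\sigma_{le})=0$.
\end{itemize}
The mode $d_e$ couples to nothing in $H_0$. Therefore
\begin{equation}
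[H_0,b_k^\dagger]=\widetilde\omega_kb_k^\dagger,\qquad
[H_0,d_e^\dagger]=\tfrac12(\widetilde\omega_k+\widetilde\omega_l)\,d_e^\dagger .
\end{equation}
The modes $b_k$ and $d_e$ are orthonormal, again because $\sigma_{ke}\sigma_{le}=-1$. Each term of Eqn.~\eqref{eq:Psi} is thus an eigenstate of $H_0$ with energy $\sum_{k\in S}\widetilde\omega_k$.

It remains to show that $|\Psi_S\rangle$ is dark. Among the creation operators in Eqn.~\eqref{eq:Psi}, only $b_k^\dagger$ fails to commute with $a_k$, and it occurs at most once in each term. Hence $a_k^2|\Psi_S\rangle=0$.

Next let $c$ be either transmon of the link $e=(k,l)$. Its only nonzero commutators with those creation operators are
\begin{equation}
[c,b_k^\dagger]=\frac{\mathcal N_k\beta_{ke}}{\sqrt2},\qquad
[c,b_l^\dagger]=\frac{\mathcal N_l\beta_{le}}{\sqrt2},\qquad
[c,d_e^\dagger]=\pm\frac1{\sqrt2}.
\end{equation}
If $k$ or $l$ is not in $S$, each term contains at most one of these operators, so $c^2|\Psi_S\rangle=0$. Otherwise set $S'=S\setminus\{k,l\}$ and separate the matchings that contain $e$:
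\begin{equation}
|\Psi_S\rangle=|\Phi\rangle-\kappa_ed_e^{\dagger2}|\Psi_{S'}\rangle .
\end{equation}
The state $|\Phi\rangle$ contains no $d_e^\dagger$. Only its terms with both $k$ and $l$ unmatched survive $c^2$, and these sum to $b_k^\dagger b_l^\dagger|\Psi_{S'}\rangle$. Since $c|\Psi_{S'}\rangle=0$,
\begin{equation}
c^2|\Psi_S\rangle=\Bigl(2[c,b_k^\dagger][c,b_l^\dagger]-2\kappa_e[c,d_e^\dagger]^2\Bigr)|\Psi_{S'}\rangle=(\kappa_e-\kappa_e)|\Psi_{S'}\rangle=0 .
\end{equation}
The buses are linear, so $|\Psi_S\rangle$ is dark. This proves Eqn.~\eqref{eq:main}, and inserting it in Eqn.~\eqref{eq:zeta} gives $\zeta_T=0$.

Each term of Eqn.~\eqref{eq:Psi} is a Fock state of the modes $b_k,d_e$ that determines both $S$ and $M$. The states are therefore orthogonal, and their norms are monomer--dimer partition functions~\cite{heilmann},
\begin{equation}\label{eq:Z}
Z_S=\langle\Psi_S|\Psi_S\rangle=\sum_M\prod_{e\in M}\lambda_e,\qquad \lambda_e=2\kappa_e^2 .
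\end{equation}
The weight of the bare state $\prod_{k\in S}a_k^\dagger|0\rangle$ in the normalized eigenstate is $Z_S^{-1}\prod_{k\in S}\mathcal N_k^2$, which tends to one as the $g_{ke}$ go to zero.

\section{Necessity of the resonance}

Consider any Hamiltonian of the form~\eqref{eq:H} with all $\alpha_i\ge0$. Let $\phi_{ik}$ be the amplitude of qubit mode $k$ on element $i$. Replace $\alpha_i$ by $\eta\alpha_i$, and let $E(\eta)$ and $|\psi(\eta)\rangle$ be the analytic branch of normalized eigenstates~\cite{kato} that describes the $|11\rangle$ state of qubits $k$ and $l$. Single-excitation energies do not depend on $\eta$, so the Hellmann--Feynman theorem gives
\begin{equation}
\frac{d\zeta}{d\eta}=\frac{dE}{d\eta}=-\frac12\sum_i\alpha_i\,\bigl\|a_i^2|\psi\rangle\bigr\|^2 .
\end{equation}
If this vanishes at $\eta=1$, then $|\psi\rangle$ is dark and hence is an eigenstate of $H_0$. If also $\zeta=0$, its energy is $\widetilde\omega_k+\widetilde\omega_l$. Suppose no other pair of normal modes, distinct or repeated, has this total frequency. Then $|\psi\rangle\propto b_k^\dagger b_l^\dagger|0\rangle$, and darkness requires $\phi_{ik}\phi_{il}=0$ on every nonlinear element. This product equals $\langle0|b_k\,a_i^\dagger a_i\,b_l^\dagger|0\rangle$, the matrix element for first-order exchange under frequency modulation of element $i$.

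\section{Two couplers per link}

Consider a chain or ring in which link $k$ joins qubits $k$ and $k+1$. Each link has two couplers $c_k,c_k'$ with equal frequencies, a mutual coupling and arbitrary anharmonicities. Write $p_k=(c_k+c_k')/\sqrt2$ and $q_k=(c_k-c_k')/\sqrt2$. The common frequency and the mutual coupling set the frequencies of $p_k$ and $q_k$ independently.

Couple qubit $k$ through $\sqrt2g_k\,a_k^\dagger(p_k+q_{k-1})+\mathrm{H.c.}$ Place $p_k$ at $\omega_k+D_k$ and $q_{k-1}$ at $\omega_k-D_k$, with $D_k>0$ and
\begin{equation}
D_k^2+4g_k^2=x^2
\end{equation}
for one value $x>0$ common to all qubits. Then $h$ splits into blocks on the clusters $(p_k,a_k,q_{k-1})$. Each block is $\omega_k+D_kS_z+2g_kS_x$, where $S_x,S_z$ are spin-1 matrices. Set $D_k=x\cos\theta$, $2g_k=x\sin\theta$ and $\tau=\tan(\theta/2)$. The normal modes $b_+,b_0,b_-$ of the cluster have frequencies $\omega_k+x$, $\omega_k$, $\omega_k-x$ and amplitudes
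\begin{equation}
\frac{(1,\ \sqrt2\tau,\ \tau^2)}{1+\tau^2},\qquad
\frac{(-\sqrt2\tau,\ 1-\tau^2,\ \sqrt2\tau)}{1+\tau^2},\qquad
\frac{(\tau^2,\ -\sqrt2\tau,\ 1)}{1+\tau^2}.
\end{equation}
The qubit mode is $b_0$. For $m,m'\in\{0,1\}$ define
\begin{equation}
B_k(0,0)=b_0^\dagger,\qquad B_k(0,1)=\sqrt2\tau\,b_+^\dagger,\qquad
B_k(1,0)=\sqrt2\tau\,b_-^\dagger,\qquad B_k(1,1)=\tau^2b_0^\dagger .
\end{equation}
The operator $B_k(m,m')$ raises the energy by $\widetilde\omega_k+x(m'-m)$, where $\widetilde\omega_k=\omega_k$. The amplitudes above give
\begin{equation}\label{eq:bond}
[p_k,\,B_k(m,0)+B_k(m,1)]=0,\qquad [q_{k-1},\,B_k(0,m')-B_k(1,m')]=0 .
\end{equation}

An end qubit of an open chain has a two-mode cluster and only one index. There we choose $D_k=x\cos2\vartheta$ and $2\sqrt2g_k=x\sin2\vartheta$, so that the two modes are again split by $x$. At the left end, $b_0=\cos\vartheta\,a_k-\sin\vartheta\,p_k$ and $b_+=\sin\vartheta\,a_k+\cos\vartheta\,p_k$, and we set $B_k(0,1)=\tan\vartheta\,b_+^\dagger$. At the right end, $b_0=\cos\vartheta\,a_k+\sin\vartheta\,q_{k-1}$ and $b_-=-\sin\vartheta\,a_k+\cos\vartheta\,q_{k-1}$, and we set $B_k(1,0)=\tan\vartheta\,b_-^\dagger$. In both cases $B_k(0,0)=b_0^\dagger$ and $\widetilde\omega_k$ is the frequency of $b_0$. The energy rule and the applicable identity in Eqn.~\eqref{eq:bond} still hold.

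Now let
\begin{equation}
|\Psi_S\rangle=\sum_{\{m_j\}}\ \prod_{k\in S}B_k(m_{k-1},m_k)\,|0\rangle ,
\end{equation}
where $m_j$ is summed over $\{0,1\}$ if link $j$ has both ends in $S$, and is zero otherwise. The multiples of $x$ cancel, so every term has energy $\sum_{k\in S}\widetilde\omega_k$.

Each cluster holds at most one photon, so $a_k^2$, $p_k^2$ and $q_k^2$ annihilate the state. The operator $p_kq_k$ gives zero unless both $k$ and $k+1$ are in $S$. In that case it produces the factor
\begin{equation}
\sum_{m_k}[p_k,B_k(m_{k-1},m_k)]\,[q_k,B_{k+1}(m_k,m_{k+1})].
\end{equation}
By Eqn.~\eqref{eq:bond}, the second commutator does not depend on $m_k$ and the first sums to zero. Since $c_k^2$ and $c_k'^2$ equal $(p_k\pm q_k)^2/2$, the state is dark. The states for different $S$ occupy different clusters, and they tend to the bare states as the $g_k$ go to zero. All $\zeta_T$ therefore vanish.

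For two qubits with $\omega_2>\omega_1$, take $g_1=g_2$ and $D_1=D_2=(\omega_2-\omega_1)/2$. Then $p$ and $q$ are degenerate, the couplers need no mutual coupling, and we obtain Eqn.~\eqref{eq:two}.

\section{Arbitrary hybridization}

Suppose there are $L$ nonlinear elements, including the qubit transmons. We are given frequencies $\widetilde\omega_1,\dots,\widetilde\omega_N$ and a real $L\times N$ matrix of amplitudes $\phi_{ik}$ with operator norm $\|\phi\|<1$. Put $u_{ik}=|\phi_{ik}|^{1/2}$ and $v_{ik}=\mathrm{sgn}(\phi_{ik})\,u_{ik}$. Let $A$ be the matrix with entries $A_{i,kl}=u_{ik}v_{il}$, whose columns are the ordered pairs $k\ne l$.

Choose $w>0$ with $w^2\ge\|A\|^2/(1-\|\phi\|^2)$. Then $I-\phi\phi^T-AA^T/w^2$ is positive semidefinite, and we call its square root $F$. The $L\times(N^2+L)$ matrix
\begin{equation}
\bigl(\ \phi\ \big|\ A/w\ \big|\ F\ \bigr)
\end{equation}
has orthonormal rows. Complete it to an orthogonal matrix $O$, and let the $N^2$ new rows be linear resonators. The columns are normal modes. We assign frequency $\widetilde\omega_k$ to the modes $b_k$ of the first block, frequency $(\widetilde\omega_k+\widetilde\omega_l)/2$ to the modes $b_{kl}$ of the second, and any positive frequencies to the rest. With these frequencies on the diagonal of a matrix $\mathcal D$, the circuit is $h=O\mathcal DO^T$.

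Let $B$ be the matrix of commuting operators $B_{kk}=b_k^\dagger$ and $B_{kl}=w\,b_{kl}^\dagger$. Let $B_S$ be its principal submatrix on $S$, and define
\begin{equation}
|\Psi_S\rangle=\det B_S\,|0\rangle .
\end{equation}
The term belonging to a permutation $\pi$ has energy $\frac12\sum_{k\in S}(\widetilde\omega_k+\widetilde\omega_{\pi(k)})=\sum_{k\in S}\widetilde\omega_k$.

For each nonlinear element $i$, the numerical matrix $C_{kl}=[a_i,B_{kl}]=u_{ik}v_{il}$ has rank at most one. It follows that
\begin{equation}
e^{za_i}|\Psi_S\rangle=\det(B_S+zC_S)\,|0\rangle
\end{equation}
has degree at most one in $z$. Its $z^2$ coefficient gives $a_i^2|\Psi_S\rangle=0$. The states are dark, and all $\zeta_T$ vanish.

Different terms are orthogonal Fock states. The weight of $\prod_{k\in S}b_k^\dagger|0\rangle$ is therefore $1/\sum_\pi w^{2\mu(\pi)}$, where $\mu(\pi)$ counts the points moved by $\pi$. Since $\|A\|^2\le\sum_i\sum_{k\ne l}|\phi_{ik}\phi_{il}|$, this weight is close to one for fixed $N$ and $\|\phi\|$ when the overlaps are small. This is an existence result, and the matrix $h$ need not be sparse.

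\section{Separation from noncomputational levels}

From here on we consider the circuit of Eqn.~\eqref{eq:coupling}. We assume $\widetilde\omega_k>0$, $\nu_e>\max_k\widetilde\omega_k$, and positive anharmonicities that are equal within each transmon pair. These conditions define a connected open set of parameters. By \textit{generic} we mean outside a closed subset of measure zero.

The exchange of $c_e$ and $c_e'$ is now a symmetry, so the parity of the photon number in $d_e$ is conserved. Let $\mathcal K$ be the space of states with at most $N$ photons in which at most two links have odd parity. The states $|\Psi_S\rangle$ have even parity on every link. Any operator $\sum_{ij}v_{ij}a_i^\dagger a_j$ therefore maps them into $\mathcal K$. Call the energies $E_S$ and $E_S\pm(\widetilde\omega_k-\widetilde\omega_l)$, for all sets $S$ and links $(k,l)$, the target energies.

\textit{For generic parameters, every eigenstate in $\mathcal K$ at a target energy is a combination of the $|\Psi_S\rangle$.}

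To prove this, divide the characteristic polynomial of $H$ on $\mathcal K$ by $\prod_S(E-E_S)$. The product of the values of the quotient at the target energies is a real-analytic function of the parameters. It is enough to find one point where this function is nonzero.

Take all $g_{ke}=0$, rationally independent $\widetilde\omega_k$, and $\nu_e>2\sum_k\widetilde\omega_k$. Give every transmon the same small anharmonicity $\alpha$. In the limit $\alpha=0$, a level at a target energy has no photon in any $s_e$ or $r_e$, because these modes lie too high. Its energy is
\begin{equation}
\sum_kn_k\widetilde\omega_k+\sum_{e=(k,l)}\frac{n_e}{2}(\widetilde\omega_k+\widetilde\omega_l),
\end{equation}
where $n_k$ and $n_e$ count the photons in $a_k$ and $d_e$. If one or two of the $n_e$ are odd, some qubit touches exactly one odd link. Its frequency then has a half-integer coefficient, which no target energy has. So all $n_e$ are even.

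At $g_{ke}=0$, the photon numbers of each qubit and of each transmon pair are conserved. First-order perturbation theory in $\alpha$ is therefore diagonal on these levels, with shift
\begin{equation}
-\alpha\Bigl[\sum_k\frac{n_k(n_k-1)}{2}+\sum_e\frac{n_e(n_e-1)}{4}\Bigr].
\end{equation}
This is strictly negative unless all $n_k\le1$ and all $n_e=0$, which is a computational state. For small $\alpha>0$, every other level is thus away from the target energies. This proves the claim.

We also exclude the finitely many hyperplanes of frequencies on which two computational energies accidentally coincide or differ by $\widetilde\omega_k-\widetilde\omega_l$.

\section{Parameter errors}

Add $\epsilon V$ to $H$, where $V=\sum_{ij}v_{ij}a_i^\dagger a_j$ is Hermitian. Write $V_{kl}$ for its matrix elements between the modes $b_k$, and $V_{ee}$ for its diagonal element on $d_e$. By the previous section, the projection of $V|\Psi_S\rangle$ onto the eigenspace of energy $E_S$ is proportional to $|\Psi_S\rangle$. Perturbation theory~\cite{kato} then gives an eigenvalue $E_S+\epsilon\langle S|V|S\rangle+O(\epsilon^2)$.

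Moving one photon between two different normal modes never connects two terms of $|\Psi_S\rangle$, so only diagonal elements of $V$ contribute. For a link $e=(k,l)$ inside $S$, the probability of being matched is
\begin{equation}
P_S(e)=\lambda_eZ_{S\setminus\{k,l\}}/Z_S\le\lambda_e ,
\end{equation}
and $P_S(e)=0$ for other links. The mean occupations are $2P_S(e)$ for $d_e$, and $1-\sum_{e\ni k}P_S(e)$ for $b_k$ with $k\in S$. Hence
\begin{equation}
\epsilon\langle S|V|S\rangle=\epsilon\sum_{k\in S}V_{kk}-\sum_eP_S(e)\,\delta_e,\qquad
\delta_e=\epsilon\,(V_{kk}+V_{ll}-2V_{ee}),
\end{equation}
which is Eqn.~\eqref{eq:errors}.

Shifting $\Omega_e$ adds a multiple of $s_e^\dagger s_e+d_e^\dagger d_e$. The response of the mismatch on any link $f$ is
\begin{equation}
\frac{\partial\delta_f}{\partial\Omega_e}=-2I_{fe}+\sum_{k\in e\cap f}\mathcal N_k^2\beta_{ke}^2 ,
\end{equation}
where $I$ is the identity matrix. Since $\mathcal N_k^2\sum_{e\ni k}\beta_{ke}^2<1/2$, the second matrix has row sums below one. The response is therefore invertible, and all $\delta_f$ can be set to zero together.

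\section{\lowercase{i}SWAP interaction with spectators}

The modulation adds $\epsilon\cos(\omega_\Phi t)V$ to $H$, with $\omega_\Phi=|\widetilde\omega_k-\widetilde\omega_l|$ and $V=s_e^\dagger s_e+d_e^\dagger d_e$. We work in the finite-dimensional space of at most $N$ photons. The interaction-picture propagator $U$ obeys $\dot U=-i\epsilon G(t)U$, where $G(t)=\cos(\omega_\Phi t)\,e^{iHt}Ve^{-iHt}$. With $\Pi_E$ the spectral projectors of $H$, the time average of $G$ is
\begin{equation}
\overline V=\frac12\sum_{E-E'=\pm\omega_\Phi}\Pi_EV\Pi_{E'} .
\end{equation}
The difference $G-\overline V$ is a finite sum of oscillating terms, so $Q(t)=\int_0^t(G-\overline V)\,dt'$ is bounded in norm by a constant $Q_0$. We have $\frac{d}{dt}(e^{i\epsilon\overline Vt}U)=-i\epsilon\,e^{i\epsilon\overline Vt}\dot QU$, and integrating by parts gives
\begin{equation}
\bigl\|U(t)-e^{-i\epsilon\overline Vt}\bigr\|\le\epsilon Q_0\,\bigl(1+2\epsilon t\|V\|\bigr).
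\end{equation}
The constant $Q_0$ depends on the level spacings of the device, and we do not claim that it is uniform in $N$.

By the separation of levels proved above, $\overline V$ preserves the computational subspace and connects only the pairs $|R\cup k\rangle$ and $|R\cup l\rangle$. The only part of $V$ that connects their Fock components is $V_{kl}b_k^\dagger b_l+\mathrm{H.c.}$, and $V_{kl}=\kappa_e$. Equation~\eqref{eq:Psi} gives $b_k|\Psi_{R\cup k}\rangle=|\Psi_R\rangle$, and likewise for $l$. Therefore
\begin{equation}
\langle R\cup k|V|R\cup l\rangle=\kappa_em_R,\qquad m_R=\frac{Z_R}{\sqrt{Z_{R\cup k}Z_{R\cup l}}},
\end{equation}
and $\epsilon\overline V$ reduces to Eqn.~\eqref{eq:Hint}. Sorting the matchings by the partner of $k$ gives
\begin{equation}
Z_{R\cup k}=Z_R+\sum_{j\in R,\ (k,j)\ \text{a link}}\lambda_{(k,j)}Z_{R\setminus j}.
\end{equation}
Since $Z_{R\setminus j}\le Z_R$, we obtain $Z_R\le Z_{R\cup k}\le(1+\Lambda)Z_R$. This proves Eqn.~\eqref{eq:Lambda}.

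The same identities control single-qubit drives. The matrix element $\langle R\cup k|a_j^\dagger|R\rangle$ is zero for any other qubit $j$. For $j=k$ it equals $\mathcal N_k(Z_R/Z_{R\cup k})^{1/2}$, which varies with the spectators by a relative amount of at most $\Lambda/2$.

\section{Counter-rotating terms}

Finally, we remove the rotating-wave approximation from the linear circuit, following black-box quantization~\cite{nigg}. After each phase is rescaled by its inductance, a capacitively coupled circuit has
\begin{equation}
H_0=\frac12\sum_{ij}K_{ij}X_iX_j+\frac12\sum_iY_i^2 ,
\end{equation}
where $Y_i$ are the phases, $X_i$ are the conjugate charges, and $K$ is real, symmetric and positive definite. Let $O$ diagonalize $K$, with eigenvalues $\varpi_n^2$. Then $Y_i\propto\mathcal A_i+\mathcal A_i^\dagger$, where $\mathcal A_i=\sum_nO_{in}\sqrt{\varpi_n}\,b_n$ is a sum over all normal modes.

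We normal-order each Josephson cosine and include its quadratic part in $H_0$. The number-conserving part of the remainder is a series in $\mathcal A_i^{\dagger n}\mathcal A_i^n$ with $n\ge2$. It annihilates any state annihilated by $\mathcal A_i^2$.

Give $K$ the structure that $h$ has above, with the entries $\widetilde\omega_k$, $\nu_e$ and $\omega_{d}=(\widetilde\omega_k+\widetilde\omega_l)/2$ of the design replaced by their squares. We take the couplings small enough that $K$ is positive definite. Its eigenvectors for $b_k$ and $d_e$ keep their previous form, with $\beta_{ke}=g_{ke}/(\widetilde\omega_k^2-\nu_e^2)$, where $g_{ke}$ now denotes the coupling in $K$. Each commutator with $\mathcal A_i$ gains the square root of the mode frequency. The proof of darkness therefore applies once $\kappa_e$ in Eqn.~\eqref{eq:Psi} is multiplied by $\sqrt{\widetilde\omega_k\widetilde\omega_l}/\omega_d$, and all $\zeta_T$ again vanish exactly. The only terms omitted are those of fourth and higher order that change the total photon number, such as $\mathcal A_i^{\dagger3}\mathcal A_i$.

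\end{document}
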